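\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\bx}{\,{\square}\,}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tinv}{\mathbf{inv}}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\tjump}{\mathbf{jump}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\lucky}{lucky}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\critic}{critical}

\begin{document}
\title{Forests and Parking Functions, One Car at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A19}

\begin{abstract}
In 2008, H. Shin \cite{Shi08} gave a nonrecursive bijection from forests to
parking functions which turns the inversion numbers of the vertices into the
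jumps of the cars, and the trees into the critical cars. We give a short proof
of this theorem. We let forests stand in the occupied parts of the street, so
that parking one car becomes a reversible step. The bijection, its inverse and
all the statistics are read from that step.
\end{abstract}
\maketitle

\section{Introduction}
Many bijections are known between the set $F_n$ of rooted forests on $n$
labeled vertices and the set $PF_n$ of parking functions of length $n$ (see
e.g.\ \cite{FR74}). Kreweras \cite{Kre80} showed by a recursion that inversions
of forests are distributed like jumps of parking functions, and Stanley
\cite[Exercise 6.4]{Sta07} asked for a nonrecursive bijection explaining this.
Shin \cite{Shi08} answered with a bijection $\varphi:F_n\to PF_n$ such that
\begin{equation}\label{goal}
(\tinv,\tree)(F)=(\tjump,\critic)(\varphi(F)).
\end{equation}
Here $\tinv$ records, for every $i$, the number of vertices with $i$
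inversions, and $\tjump$ records the number of cars with $i$ jumps. A closely
related construction is due to Knuth \cite[Section 6.4]{Knu98}; see also
\cite{KY21}. Other answers to Stanley's question were given by Guedes de
Oliveira and Las Vergnas \cite{GL11} and by Perkinson, Yang and Yu
\cite{PYY17}. The last of these applies to general graphs, and concerns the
total number of inversions.

Shin's proof works with the final arrangement of the cars. The forest is drawn
in the plane and is replaced by three auxiliary trees: a decreasing tree, a tree
of inversion numbers and a tree of post-order numbers. One has to check that the
first two encode the forest, that the cars end up in post-order, that their
arrangement determines the decreasing tree, and that its right-to-left maxima
correspond both to the roots and to the critical cars.

In this paper, we prove \eqref{goal} without these objects and these checks. We
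follow the street while it fills, and keep one forest in each gap between empty
spaces. An arriving car joins the gaps on the two sides of the space it takes,
and puts a root on the forest to its left. The whole proof consists in seeing
that this step can be undone and what it does to the statistics. No earlier
result is used, not even the cardinality of $F_n$ or $PF_n$.

Two ingredients are borrowed. Removing the root of the tree with the largest
label, and relabeling what remains, is the decomposition behind Kreweras's
recursion (see the proof of \cite[Theorem 2.1]{SY25}), and Shin uses the same
relabeling. Partly filled streets are matched with forests, block by block, by
Chassaing and Louchard \cite{CL02} and by Kenyon and Yin \cite{KY21}. What we
add is the argument that combines the two in a single reversible step. The
resulting map is Shin's own, as we explain at the end.

\section{Preliminary}
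All trees are rooted, are labeled by distinct positive integers, and have no
order among siblings. A \emph{forest} $G$ is a possibly empty set of trees with
disjoint label sets. It has $\abs{G}$ vertices and $\tree(G)$ trees. The forests
with label set $[n]=\{1,\ldots,n\}$ form the set $F_n$. The \emph{inversion
number} of a vertex is the number of its descendants with a smaller label. For
$F\in F_n$, let $\tinv(F)=(a_0,\ldots,a_n)$, where $a_i$ counts the vertices with
inversion number $i$.

\subsection*{Cutting a root}
Let $T$ be a tree with label set $S$, and let $c=\max S$. Write $j(T)$ for the
inversion number of its root. Let $T^-$ be the forest obtained by deleting the
root and relabeling the other vertices with $S\setminus\{c\}$, keeping their
relative order. Then:
\begin{enumerate}[(A)]
\item For every forest $G$ on $S\setminus\{c\}$ and every integer $j$ with
$0\le j\le\abs{G}$, exactly one tree $T$ on $S$ has $T^-=G$ and $j(T)=j$.
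\item The inversion numbers of $T$, as a multiset, are those of $T^-$ together
with $j(T)$.
\end{enumerate}
Indeed, the conditions in (A) say precisely that $T$ is made by putting a new
root above the roots of $G$, giving it the $(j+1)$-th smallest label of $S$, and
giving the other labels of $S$ to the vertices of $G$ in their relative order.
Statement (B) holds because the relabeling changes no comparison between
non-root vertices.

\subsection*{Parking algorithm}
Let $P=(p_1,\ldots,p_n)$ be a sequence of positive integers. Cars $1,\ldots,n$
enter, in this order, a street with spaces $1,2,\ldots$, and car $c$ takes the
first empty space $q_c\ge p_c$. Its \emph{jump} is $q_c-p_c$. We call $P$ a
\emph{parking function}, and write $P\in PF_n$, if $q_c\le n$ for all $c$. In
that case let $\tjump(P)=(b_0,\ldots,b_n)$, where $b_i$ counts the cars with jump
$i$. A car is \emph{critical} if it takes the rightmost space of $[n]$ that is
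still empty, and $\critic(P)$ is the number of such cars.

\subsection*{Streets of forests}
Fix $n$, and let $0\le c\le n$. A \emph{street of order $c$} is a row
$$G_0\bx G_1\bx\cdots\bx G_{n-c}$$
of possibly empty forests, separated by $n-c$ boxes, whose label sets are
disjoint and have union $[c]$. We lay the row on the spaces $1,\ldots,n$ from
left to right: a forest $G$ covers $\abs{G}$ consecutive spaces and a box covers
one. (Individual vertices are not assigned to spaces.) There is one street of
order $0$, made of $n$ boxes, and the streets of order $n$ are the forests in
$F_n$.

Suppose that a box is in space $q$ and that $G$ is the forest just before it.
Then $G$ covers the spaces from $q-\abs{G}$ to $q-1$, and $q-\abs{G}-1$ is either
$0$ or the space of a box. So, for an integer $p$,
\begin{equation}\label{key}
p\ge1\text{ and this box is the first one in a space}\ge p
\quad\Longleftrightarrow\quad 0\le q-p\le\abs{G}.
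\end{equation}
Thus the possible jumps into this box are exactly the values of $j$ allowed
in~(A).

\section{The Map $\varphi:F_n\to PF_n$}
Regard $F\in F_n$ as a street of order $n$. For $c=n,n-1,\ldots,1$, perform the
following step, which lowers the order from $c$ to $c-1$.
\begin{quote}
\textbf{Departure of $c$.} Let $T$ be the tree containing the label $c$, and let
$H$ consist of the other trees of its forest. Replace
$$\{T\}\cup H\qquad\text{by}\qquad T^-\bx H.$$
Record $p_c=q-j(T)$, where $q$ is the space of the new box.
\end{quote}
We define $\varphi(F)=(p_1,\ldots,p_n)$. Like the Pr\"ufer code, this is a
single loop which deletes one vertex and writes one final entry at each step. It
makes no recursive call.

As an example take $F=\{4(1,6(2,7)),\,3(5)\}\in F_7$, where the subtrees below a
vertex are listed in parentheses after it. Empty forests are not shown.
$$
\renewcommand{\arraystretch}{1.2}
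\begin{array}{c|c|l|c|c|c}
c & T & \text{street after the departure of }c & q & j(T) & p_c\\ \hline
7 & 4(1,6(2,7)) & \{1,\,4(2,6)\}\bx\{3(5)\}        & 5 & 2 & 3\\
6 & 4(2,6)      & \{2,\,4\}\bx\{1\}\bx\{3(5)\}     & 3 & 1 & 2\\
5 & 3(5)        & \{2,\,4\}\bx\{1\}\bx\{3\}\bx     & 7 & 0 & 7\\
4 & 4           & \bx\{2\}\bx\{1\}\bx\{3\}\bx      & 1 & 0 & 1\\
3 & 3           & \bx\{2\}\bx\{1\}\bx\bx\bx        & 6 & 0 & 6\\
2 & 2           & \bx\bx\bx\{1\}\bx\bx\bx          & 2 & 0 & 2\\
1 & 1           & \bx\bx\bx\bx\bx\bx\bx            & 4 & 0 & 4
\end{array}
$$
Hence $\varphi(F)=(4,2,6,1,7,2,3)$.

\section{The Inverse Map $\varphi^{-1}:PF_n\to F_n$}
Call a positive integer $p$ \emph{admissible} for a street if some box is in a
space $\ge p$. Given $(p_1,\ldots,p_n)$, start from the street of order $0$. For
$c=1,2,\ldots,n$, perform the following step, as long as $p_c$ is admissible.
\begin{quote}
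\textbf{Arrival of $c$.} Take the first box in a space $q\ge p_c$, and let $G$
and $H$ be the forests just before and just after it. Replace
$$G\bx H\qquad\text{by}\qquad\{T\}\cup H,$$
where $T$ is the tree on the labels of $G$ and the new label $c$ such that
$T^-=G$ and $j(T)=q-p_c$.
\end{quote}
The tree $T$ exists and is unique by \eqref{key} and (A). For an example, read
the table above from bottom to top.

Both $G\bx H$ and $\{T\}\cup H$ cover $\abs{G}+1+\abs{H}$ spaces. So an arrival
removes the first box in a space $\ge p_c$ and moves no other box. This is the
rule of the parking algorithm, and therefore
\begin{equation}\label{boxes}
\text{after $c$ arrivals, the boxes are in the spaces of $[n]$ left empty by
cars $1,\ldots,c$.}
\end{equation}
In particular $q=q_c$, and all $n$ arrivals can be performed if and only if
$(p_1,\ldots,p_n)\in PF_n$.

\begin{thm}\label{inverse}
The map $\varphi$ is a bijection from $F_n$ onto $PF_n$, and the arrivals
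compute its inverse.
\end{thm}
\begin{proof}
We claim that the departure and the arrival of $c$ are mutually inverse maps
$$\{\text{streets of order }c\}\longleftrightarrow
\{(L,p_c): L\text{ a street of order }c-1,\ p_c\text{ admissible for }L\}.$$
After a departure we have $0\le q-p_c=j(T)\le\abs{T^-}$. By \eqref{key}, $p_c$ is
admissible and the arrival takes the box just created. By (A), it restores $T$,
and hence the street. Conversely, after an arrival, the tree containing $c$ is
the tree $T$ just created. So the departure restores $G\bx H$, with its box in
space $q$, and records $q-j(T)=p_c$. This proves the claim.

Composing these bijections for $c=n,\ldots,1$, we see that $\varphi$ maps $F_n$
bijectively onto the sequences for which all $n$ arrivals can be performed.
These are the parking functions.
\end{proof}

\section{Statistics}
Let $P\in PF_n$, and consider its $n$ arrivals.

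\begin{lem}\label{step}
The arrival of $c$ has the following effects.
\begin{itemize}
\item The multiset of inversion numbers of all vertices in the street gains one
element, the jump of car $c$.
\item The last forest of the street gains one tree if car $c$ is critical, and is
unchanged otherwise.
\end{itemize}
\end{lem}
\begin{proof}
The first statement is (B), since $T^-=G$ and $j(T)=q_c-p_c$. By \eqref{boxes},
car $c$ is critical exactly when the arrival takes the last box. In that case the
last forest changes from $H$ to $\{T\}\cup H$. Otherwise neither $G$ nor $H$ is
the last forest.
\end{proof}

\begin{thm}[Main Theorem; Shin \cite{Shi08}]\label{main}
The nonrecursive map $\varphi:F_n\to PF_n$ is a bijection, and for all
$F\in F_n$,
$$(\tinv,\tree)(F)=(\tjump,\critic)(\varphi(F)).$$
\end{thm}
\begin{proof}
By Theorem~\ref{inverse}, $\varphi$ is a bijection, and the arrivals of
$\varphi(F)$ lead from the street without vertices to the street whose only
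forest is $F$. Apply Lemma~\ref{step} to each of them.
\end{proof}

In the example, the nonzero inversion numbers of $F$ are $1$ and $2$, which are
the jumps of cars $6$ and $7$. The two trees of $F$ are created by the critical
cars $5$ and $7$.

Let $\inv(F)$ be the sum of the inversion numbers of $F$, and let $\lead(F)$
count those equal to $0$. Let $\jump(P)=\binom{n+1}{2}-p_1-\cdots-p_n$ be the sum
of the jumps of $P$, and let $\lucky(P)$ count those equal to $0$.
Theorem~\ref{main} immediately gives the following refinement of Kreweras's
identity.

\begin{cor}[\cite{Shi08}]
For every $n\ge0$,
$$\sum_{F\in F_n}x^{\inv(F)}u^{\lead(F)}z^{\tree(F)}
=\sum_{P\in PF_n}x^{\jump(P)}u^{\lucky(P)}z^{\critic(P)}.$$
\end{cor}

We close with a comparison that is not needed for the proofs. Shin orders
sibling subtrees by decreasing largest label. At every vertex he moves the
largest label of the subtree to its top, keeping the relative order below. He
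then takes $p_c$ to be the post-order number, minus the original inversion
number, of the vertex that ends with label $c$. Now imagine that the root deleted
at the departure of $c$ receives the label $c$ and stays in the new box. Passing
from $T$ to $T^-$ is then his relabeling at that vertex. The box lies directly
after the descendants of the vertex and before the sibling subtrees with smaller
maxima, so $q$ is its post-order number. Hence $\varphi$ is the bijection of
\cite{Shi08}.

\end{document}
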